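\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{REM}[TEO]{Remark}
\numberwithin{equation}{section}
\def\OO{{\mathcal O}}
\newcommand\proj{\mathbb P}
\newcommand\Z{\mathbb Z}

\begin{document}

\title{On the Gaussian maps for pairs of Prym-canonical line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be torsion line bundles, not both trivial, on a very general curve $C$ of genus $g$. We show that the first Gaussian map of $\omega_C\otimes A$ and $\omega_C\otimes B$ has maximal rank, with exactly one exception: $g=8$, one bundle trivial and the other of order two. For $A\ne B$, all the higher Gaussian maps have maximal rank as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $A,B$ be torsion line bundles on $C$, with $A$ non trivial. We study the Gaussian maps
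$$\gamma^k_{A,B}:\ker\gamma^{k-1}_{A,B}\to H^0(\omega_C^{k+2}\otimes A\otimes B)$$
of the pair $\omega_C\otimes A$, $\omega_C\otimes B$, where $\gamma^0_{A,B}$ is multiplication of sections. For $A=B$ the first Gaussian map vanishes on symmetric tensors, and it is regarded as a map $\mu_A$ on $\Lambda^2H^0(\omega_C\otimes A)$. Barchielli and Frediani \cite{bf} proved that $\mu_A$ has maximal rank when $C$ is general and $A$ has order two. We extend their theorem to all pairs.

\begin{TEO}\label{main}
Let $C$ be very general and let $k\ge1$.
\begin{enumerate}
\item The map $\mu_A$ is surjective for $g\ge12$ and injective for $g\le12$.
\item If $B\ne A,\OO_C$, then $\gamma^k_{A,B}$ is surjective for $g\ge(k+2)^2$ and injective for $g\le(k+2)^2$.
\item The map $\gamma^k_{A,\OO_C}$ is surjective for $g\ge(k+1)(k+3)$ and injective for $g\le(k+1)(k+3)$, unless $k=1$, $g=8$ and $A$ has order two. In that case its kernel and cokernel have dimension one.
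\end{enumerate}
\end{TEO}

If the orders of $A$ and $B$ are bounded, ``general'' can replace ``very general''. Part (1) also holds in characteristic prime to twice the order of $A$ (Remark \ref{charp}).

The closest earlier result to (2) and (3) is due to Ciliberto and Verra \cite{cv}. For $A$ of order two, they proved that $\gamma^1_{A,\OO_C}$ is generically surjective when $g\ge12$, $g\ne13,19$. The introduction of \cite{bf} points out that a dimension count predicts surjectivity for $g\ge8$. By Theorem \ref{main}, this prediction is true for all $g\ge9$ and false for $g=8$. Faro \cite{fa} treats related maps on pointed Prym curves, and Paoletti \cite{pa} treats higher Gaussian maps for pairs of line bundles of larger degree.

For $A=B=\OO_C$, the first Gaussian map is generically surjective for $g=10$ and $g\ge12$ \cite{chm}. We do not discuss the maps with $A=B$ and $k\ge2$, for which see \cite{ccm,ro} in the canonical case and \cite{cf,fs} in the Prym-canonical case.

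As in \cite{ccm,cf,bf}, our main degeneration is to a curve with two components. Here, however, $A$ has non trivial monodromy around every node, and this splits the problem into a direct sum. We then spread out the nodes on each rational component. In the limit only conditions on single differential forms remain, and these can be counted by hand. This step is in the spirit of the diagram method \cite{du} and of tropical independence \cite{jp}. When $A$ and $B$ generate the same group, we pass instead to plane curves with multiple points, following an idea of Ciliberto and Kouvidakis \cite{ck}, and use Nagata's specialization \cite{na}. The exception in genus $8$ comes from Mukai's model of the curve and Mumford's parity theorem.

Section 2 constructs the degenerate curves, and Section 3 bounds the limit of the kernel of the Gaussian map on them. Sections 4 and 5 prove surjectivity and injectivity when $A$ is not a power of $B$, and settle genus $8$. Section 6 treats the remaining pairs. Section 7 computes the classes of the resulting divisors.

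\section{Twisted binary curves}

\subsection{Forms with monodromy}
Fix an oriented surface $S$ of genus $g$. The bundles $A,B$ correspond to characters $\alpha,\beta:H_1(S,\Z)\to\mathbb Q/\Z$. The irreducible components of the moduli space of triples $(C,A,B)$ correspond to the orbits of $Sp_{2g}(\Z)$ on pairs $(\alpha,\beta)$. We may therefore replace a pair by any other in its orbit.

Let $X$ be a stable curve obtained by pinching disjoint loops in $S$. Denote by $H_\alpha(X)$ the space of multivalued holomorphic forms on the smooth locus of $X$, with monodromy $e^{2\pi i\alpha}$, that satisfy the following conditions at the nodes. On each branch the form is
$$z^\theta f(z)\frac{dz}{z},\qquad f\text{ holomorphic},$$
where the \emph{exponent} $\theta\in[0,1)$ is determined by $\alpha$. If $\theta=0$, the residues on the two branches are opposite. If $\theta\ne0$, the other branch has exponent $1-\theta$ and there is no gluing condition.

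This is an eigenspace of the canonical forms on the admissible abelian cover of $X$ given by $(\alpha,\beta)$; see \cite{acv}. Hence, after a finite base change, the spaces $H_\alpha$ form a vector bundle in any one-parameter family. On a smooth curve $H_\alpha(C)=H^0(\omega_C\otimes A)$.

\subsection{The curves}\label{curves}
Assume that $g\ge4$ and that $A$ is not a power of $B$. This includes the case $B=\OO_C$.

A \emph{block of size $r\ge1$} is a smooth rational component with $2r+2$ nodes. Choose partitions of
$$R=\lceil(g-1)/2\rceil,\qquad R'=\lfloor(g-1)/2\rfloor,$$
and take one block for each part. Join the blocks of $R'$ in a chain. Join those of $R$ in a chain if $g$ is odd, and in a cycle if $g$ is even. In the second case the partition of $R$ must have at least two parts. We call these two curves the \emph{sides}.

Orient the edges of the dual graph along each side. Orient the unused branches so that a block of size $r$ has $r+1$ incoming and $r+1$ outgoing branches in all. Each side has $R'+1$ unused branches of either kind. Glue the outgoing branches of each side to the incoming ones of the other. If both partitions have at least two parts, do this so that the dual graph contains two disjoint cycles $\delta_2,\delta_3$ of length two.

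The result is a stable curve of genus $g$. Smoothing the nodes within the sides gives a curve $Z\cup Z'$, where $Z'$ is rational and $Z$ is rational or elliptic.

\begin{LEM}\label{top}
The pair $(\alpha,\beta)$ can be chosen in its orbit so that:
\begin{enumerate}
\item $\beta$ vanishes on all the pinched loops;
\item for some $0<\theta<1$, the exponent of $\alpha$ is $\theta$ on all outgoing branches and $1-\theta$ on all incoming ones;
\item if $\beta\ne0$ and both partitions have at least two parts, then $\beta(\delta_2)$ and $\beta(\delta_3)$ are non zero.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $m$ be the order of $\beta$. Choose a symplectic basis $u_i,v_i$ such that $\beta(v_1)=1/m$ and $\beta$ vanishes on the other basis elements. Then $\ker\beta$ is generated by the three Lagrangian direct summands
$$\langle u_1,\dots,u_g\rangle,\quad \langle u_1,v_2,\dots,v_g\rangle,\quad\langle u_1+mv_2,u_2+mv_1,u_3,\dots,u_g\rangle .$$
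Since $\alpha$ is not a multiple of $\beta$, it is non zero on one of them, say $\Lambda$.

Write $\alpha|_\Lambda=\theta\varepsilon_1$, with $\varepsilon_1\in\Lambda^*$ primitive, and complete $\varepsilon_1$ to a basis $\varepsilon_1,\dots,\varepsilon_g$. The character $\beta$ descends to $H_1(S,\Z)/\Lambda=\Lambda^*$. If $\beta\ne0$, we can add other basis elements to $\varepsilon_2$ and $\varepsilon_3$ so that $\beta$ is non zero on both.

The pinched loops also span a Lagrangian summand, whose dual is the first homology of the dual graph. The sum $\delta_1$ of all oriented edges is a primitive cycle. When $\delta_2,\delta_3$ are defined, $\delta_1,\delta_2,\delta_3$ are part of a basis: their coefficients on an edge of $\delta_2$, an edge of $\delta_3$ and an edge of neither form a unimodular matrix. Every isomorphism of Lagrangian summands extends to a symplectic automorphism, so we can identify $\varepsilon_i$ with $\delta_i$.
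\end{proof}

With this choice, $H_\alpha$ is a direct sum over the components. On a block of size $r$, with nodes $x_\nu$ and exponents $\theta_\nu$, its elements are
\begin{equation}\label{block}
f(w)\prod_\nu(w-x_\nu)^{\theta_\nu-1}dw,\qquad\deg f<r.
\end{equation}

\section{The Gaussian maps and their limits}

\subsection{Gaussian maps}
Let $\Delta\subset C\times C$ be the diagonal, and set
$$W_n=H^0\big((\omega_C\otimes B)\boxtimes(\omega_C\otimes A)(-n\Delta)\big).$$
The map $\gamma^k_{A,B}$ takes an element of $W_k$ to its leading term along $\Delta$. Its kernel is $W_{k+1}$ and its target has dimension $(2k+3)(g-1)$. Put
$$n=k+1,\qquad e=h^0(\omega_C\otimes B)-n(n+2),$$
and write $a_+=\max(a,0)$. Adding up the dimensions of the targets gives $\dim W_n\ge(g-1)e$, with equality exactly when $\gamma^0_{A,B},\dots,\gamma^k_{A,B}$ are all surjective. So, apart from the exception, parts (2) and (3) of Theorem \ref{main} follow from
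\begin{equation}\label{goal}
\dim W_n\le(g-1)e_+ .
\end{equation}

\subsection{Strategy of the proof}
We bound a family of vector spaces by bounding its limit in a Grassmannian. Every element of the limit is the value at $t=0$ of a section given by a power series in a root of the parameter $t$.

We also use the following consequence of the non vanishing of Wronskians.
\begin{itemize}
\item[(G)] Let $U$ be a finite dimensional space of sections of a line bundle on an irreducible curve. Zeros of orders $m_\nu$ at general points impose $\min(\dim U,\sum m_\nu)$ conditions on $U$.
\end{itemize}

\begin{LEM}\label{vdm}
Let $a_j$ be distinct numbers and let $y_j(t)$ be power series. Let $w_j$ be rational numbers, finite in number or tending to $+\infty$. Suppose that
$$\sum_j a_j^s\,t^{w_j}y_j(t)=0\qquad(0\le s<m).$$
If at most $m$ indices $j$ satisfy $w_j\le w_{j_0}$, then $y_{j_0}(0)=0$.
\end{LEM}

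\begin{proof}
Inverting a Vandermonde matrix expresses $t^{w_{j_0}}y_{j_0}$ as a combination of the terms with $w_j>w_{j_0}$.
\end{proof}

\begin{LEM}\label{node}
Suppose that a family of curves acquires a node with branches $p,q$. Let $F_t\in H_\beta\otimes H_\alpha$ vanish to order $n$ along the diagonal. Let $\sigma$ be the sum of the exponent of $\beta$ at $p$ and that of $\alpha$ at $q$. Then $F_0$, divided by the local generators $z^\theta dz/z$, has multiplicity at least $n-\lfloor\sigma\rfloor$ at $(p,q)$.
\end{LEM}

\begin{proof}
Write the family locally as $zz'=t$. Then
$$F_t=\sum_{a,b}c_{ab}(t)\,t^{(-a)_++(-b)_+}z_1^az_2^b\,\frac{dz_1}{z_1}\frac{dz_2}{z_2},$$
where $a$ and $b$ each run over a coset of $\Z$. The Taylor coefficients of $F_0$ at $(p,q)$ are, up to sign, the $c_{ab}(0)$ with $a\ge0\ge b$. Vanishing along the diagonal gives
$$\sum_{a+b=c}a^s\,t^{(|a|+|b|-c)/2}c_{ab}(t)=0\qquad(0\le s<n)$$
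for every $c$. Fix $a\ge0\ge b$. A pair $(a',b')$ with the same sum has $|a'|+|b'|\le|a|+|b|$ exactly when $b\le a'\le a$. There are $\lfloor a-b\rfloor+1$ such pairs. By Lemma \ref{vdm}, $c_{ab}(0)=0$ whenever $|a|+|b|<n$.
\end{proof}

\subsection{The limit on twisted binary curves}
We keep the assumptions of \ref{curves}. Degenerate $C$ to $Z\cup Z'$. By Lemma \ref{node}, the limit of $W_n$ lies in $N_Z\oplus N_{Z'}$. Here, for a component $Y$, we denote by $N_Y\subset H_\beta\otimes H_\alpha(Y)$ the space of tensors that
\begin{enumerate}
\item[(i)] vanish to order $n$ along the diagonal of $Y\times Y$;
\item[(ii)] have multiplicity at least $n$ at each $(p_\nu,x_\nu)$, where the $x_\nu\in Y$ are the nodes and the $p_\nu$ are their other branches.
\end{enumerate}
To bound $N_Z$, degenerate $Z$ into its blocks while keeping $Z'$ smooth. To bound $N_{Z'}$, do the reverse. Lemma \ref{node} applies at the new nodes and gives
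\begin{equation}\label{sum}
\dim W_n\le\sum_{Y\text{ block}}\dim N_Y.
\end{equation}
Each $N_Y$ is computed on a general curve on which the side opposite to $Y$ is smooth.

Let $Y$ have size $r$ and put $d=2r+2$. Number its nodes so that those joining it to other blocks of its side are among $x_1,x_d$. A \emph{weighting} of $Y$ consists of rational numbers
$$\xi_1\le\dots\le\xi_d,\qquad\psi_0,\dots,\psi_{r-1}.$$
We always perturb them slightly, so that the $\xi_\nu$ are distinct and no ties occur in the following definitions.
\begin{itemize}
\item Set $m_{\nu j}=(n-s)_+$ if, for fixed $\nu$, the number $\psi_j+j\xi_\nu$ is the $s$-th largest of its $r$ values.
\item Consider the pairs $(i,j)$ with $1\le i<d$, $0\le j<r$. A pair is \emph{marked} if $\psi_j+\xi_{i+1}+\dots+\xi_d$ is among the $n$ largest values on pairs with the same sum $i+j$. Let $f_j$ be the number of marked pairs with second entry $j$.
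\end{itemize}
The \emph{loads} of the weighting are $l_j=f_j+\sum_\nu m_{\nu j}$. Its \emph{reduced loads} are $l_j-m_{1j}-m_{dj}$.

\begin{PROP}\label{bound}
Put $h=h^0(\omega_C\otimes B)$ if both partitions have at least two parts, and $h=g$ otherwise. Take a weighting of $Y$ with all $f_j>0$. If the neighbours of $Y$ in its side have size at least $n$, then
$$\dim N_Y\le\sum_{j=0}^{r-1}(h-l_j)_+ .$$
With reduced loads, the inequality holds whatever the sizes of the neighbours.
\end{PROP}

\begin{proof}
Let $T$ be the opposite side, which is smooth, and let $V=H_\beta$. A form in $V$ is determined on $Y$ by its residues, so $V$ does not depend on the positions of the $x_\nu$. Let $\rho_i\in V^*$ be the sum of the residues at $x_1,\dots,x_i$.

Put $x_\nu=t^{-\xi_\nu}$. Using \eqref{block}, write the elements of $N_Y$ as
$$F=\sum_jt^{-\psi_j}F_jw^j,\qquad F_j\in V.$$
We take the limit for $t\to0$ in the coordinates $(F_j)\in V^r$.

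On $Y$, a form with residues $r_\nu$ has numerator $\sum_\nu r_\nu\prod_{\nu'\ne\nu}(z-x_{\nu'})$. The coefficient of $z^{i-1}$ in this numerator is $\pm x_{i+1}\cdots x_d\,(\rho_i+o(1))$. By (i), each homogeneous part of the numerator of $F$ is divisible by $(z-w)^n$. So Lemma \ref{vdm} gives, in the limit,
\begin{equation}\label{flows}
\rho_i(F_j)=0\quad\text{for every marked pair }(i,j).
\end{equation}

Next, expand forms at $p_\nu$ as $\sum_{a\ge0}c_az^adz/z$. By (ii), the polynomial $\sum_jt^{-\psi_j}c_a(F_j)w^j$ vanishes to order $n-a$ at $x_\nu$. Lemma \ref{vdm} shows that, in the limit,
\begin{equation}\label{zeros}
F_j\text{ has a zero of order at least }m_{\nu j}\text{ at }p_\nu\text{ whenever }m_{\nu j}>0.
\end{equation}
These conditions involve one index $j$ at a time. It remains to count them for fixed $j$.

Let $V_j\subset V$ consist of the forms that satisfy \eqref{flows} and have no pole at the points $p_\nu$ with $m_{\nu j}>0$. This space does not depend on the positions of those points. The union of the components other than $Y$ is connected, of genus $g-d+1$. If $h=g-1$, then $\beta$ is non trivial on it, by Lemma \ref{top}(3). Hence the forms vanishing on $Y$ span a space of dimension at most $h-d+1$. As $\rho_1,\dots,\rho_{d-1}$ determine the restriction to $Y$, we get
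$$\dim V_j\le h-f_j.$$

A neighbour $Y'$ of size at least $n$ meets $T$ in at least $2n$ points. The forms supported on $Y'\cup T$ lie in $V_j$, and their residues at these points are subject to at most two relations. Their restrictions to $Y'$ thus span a space of dimension at least $2n-2\ge m_{1j}+m_{dj}$. By (G), applied to one neighbour at a time, the conditions \eqref{zeros} on the neighbours are independent on $V_j$. For the statement with reduced loads, we discard the conditions at $p_1$ and $p_d$ instead.

Finally, restriction to $T$ is injective on $V_j$. Indeed, a form vanishing on $T$ has poles only at the nodes within the side of $Y$. If that side is a chain, the form is zero. If it is a cycle, the form is determined by its residue at $x_1$. This residue equals every $\rho_i$, so it vanishes because $f_j>0$. We can therefore apply (G) on $T$ to the remaining conditions.
\end{proof}

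\section{Surjectivity}

In this section and the next, $n\ge2$ and $A$ is not a power of $B$. By \eqref{sum} and Proposition \ref{bound}, we need weightings whose loads all equal $n(n+2)$.

\begin{LEM}\label{weights}
There are weightings with all $f_j>0$ and with the following loads.
\begin{enumerate}
\item Size $n-1$: all loads are $n(n+2)-1$, and all reduced loads are $n^2+n-1$.
\item Size $n$: all loads are $n(n+2)$, and all reduced loads are $n^2+n+1$.
\item Sizes $n+1$ and $n+2$, for $n\ge3$: all loads are $n(n+2)$.
\item Size $3$, for $n=2$: the loads are $7,8,9$.
\end{enumerate}
\end{LEM}

\begin{proof}
For $r\le n$ take $\psi=0$, with $r+1$ of the $\xi_\nu$ equal to $-1$ and the others equal to $1$. All pairs are marked, and $m_{\nu j}$ is $n-1-j$ or $n-r+j$ respectively. Hence
\begin{equation}\label{small}
l_j=2r+1+(r+1)(2n-1-r),\qquad m_{1j}+m_{dj}=2n-1-r.
\end{equation}
This proves (1) and (2).

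In the other cases $n<r\le2n$, and $\psi$ will be concave. The function that defines the marking is then concave on each line $i+j=\text{const}$. So the marked pairs on such a line are consecutive, and there is one in each class of $j$ modulo $n$ that occurs on the line. Put $S_i=\xi_{i-n+1}+\dots+\xi_i$. Comparing $(i,j)$ with $(i-n,j+n)$ gives, for $j<r-n$,
\begin{equation}\label{fj}
f_j=n+\#\{n<i<d:\ S_i<\psi_j-\psi_{j+n}\},\qquad f_j+f_{j+n}=d-1+n.
\end{equation}
For $r-n\le j\le n-1$ we have $f_j=d-1$. Below, $H$ is a sufficiently large number.

\emph{Size $n+1$, with $n\ge3$.} Take $\psi_0=\psi_n=\frac32-n$, and $\psi_j=0$ otherwise. The table lists the $\xi_\nu$ and the resulting $m_{\nu j}$.
$$\begin{array}{c|c|cccc}
\xi_\nu&\text{how many}&j=0&1\le j\le n-2&j=n-1&j=n\\ \hline
-H&n+1&n-1&n-1-j&0&0\\
-1&1&1&n-j&0&0\\
n-2&1&0&j-1&n-1&n-2\\
n&n+1&0&j-1&n-2&n-1\\ \hline
\sum_\nu m_{\nu j}&&n^2&n^2-3&n^2-3&n^2+n-3
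\end{array}$$
Here $S_i<0$ for $i\le2n$ and $S_i>0$ for $i>2n$. So $f_0=2n$, $f_n=n+3$, and $f_j=2n+3$ otherwise. Every load is $n^2+2n$.

\emph{Size $n+2$, with $n\ge3$.} Take $\psi_0=\psi_{n+1}=-n-H$, $\psi_1=\psi_n=-n$, and $\psi_j=0$ otherwise. Put $b=\lfloor n/2\rfloor$. The negative $\xi_\nu$ are listed below, and the positive ones are their opposites.
$$\begin{array}{c|c|cccc}
\xi_\nu&\text{how many}&j=0&j=1&2\le j\le n-1&j\ge n\\ \hline
-H-1&n+2-b&n-1&n-2&n-1-j&0\\
-H+1&b&n-2&n-1&n-1-j&0\\
-1&1&0&1&n+1-j&0
\end{array}$$
The weighting is symmetric under $j\mapsto n+1-j$, $\xi\mapsto-\xi$. We have $S_{n+2+b}<-H$, while $S_{n+3+b}$ is $0$ for $n$ even and $-H+1$ for $n$ odd. By \eqref{fj}, $f_0=n+2+b$ and $f_1=f_n=2n+3-b$. Therefore
\begin{align*}
l_0&=(n+2)(n-1)-b+(n+2+b),\\
l_1&=(n+2)(n-2)+b+1+(2n+3-b),\\
l_j&=(n+2)(n-3)+(n+1)+(2n+5)\qquad(2\le j\le n-1).
\end{align*}
All three equal $n^2+2n$, and the remaining loads follow by symmetry.

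\emph{Size $3$, with $n=2$.} Take $\psi=(-1,0,-1)$ and $\xi=(-2,-2,-2,0,2,2,2,2)$. The sums $\sum_\nu m_{\nu j}$ are $3,1,4$, and the $f_j$ are $4,7,5$.
\end{proof}

Any integer $M\ge n\lfloor n/2\rfloor$ can be written as $qn+s$ with $0\le s\le n-1\le2q$. So it has a partition into $q=\lfloor M/n\rfloor$ parts from $\{n,n+1,n+2\}$. We call such a partition \emph{standard}. For $n=2$ its parts are $2$'s and at most one $3$.

\begin{TEO}\label{surj}
If $e\ge0$ and $(n,g)\ne(2,8)$, then $\dim W_n=(g-1)e$ for the general curve.
\end{TEO}

\begin{proof}
We have $g\ge n(n+2)$ and $g\ge9$. So $R$ and $R'$ have standard partitions with at least two parts, and $h=n(n+2)+e$.

By Proposition \ref{bound} and Lemma \ref{weights}, a block of size $r$ satisfies $\dim N_Y\le re$. The only case to check is $n=2$, $r=3$, where the bound holds if $e\ge1$. If $n=2$ and $e=0$, then $g=9$ and all blocks have size $2$. The sizes add up to $g-1$, so \eqref{sum} gives \eqref{goal}.
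\end{proof}

\section{Injectivity for low genus}

\begin{TEO}\label{inj}
If $e<0$, then $W_n=0$ for the general curve.
\end{TEO}

\begin{proof}
We have $g\le n(n+2)$. If $n=2$ and $g\le3$, then $H^0(\omega_C\otimes A(-2p))=0$ for general $p$, so $W_2=0$. If $n\ge3$, $g<n^2$ and $(n,g)\ne(3,8)$, then $W_n\subset W_{n-1}=0$, by induction on $n$ or by Theorem \ref{surj}.

In the remaining cases we choose partitions whose loads in Proposition \ref{bound} are all at least $h$. Standard partitions do this, except in the cases below, where we use the partitions shown.
$$\begin{array}{c|c|c}
(n,g)&R&R'\\ \hline
(n,n^2),\ n\ge4\text{ even}&n+\dots+n&n+\dots+n+(n-1)\\
(2,4)&1+1&1\\
(3,8)&2+2&3\\
(3,10)&3+2&2+2\\
(2,6)&2+1&2\\
(2,8)&2+2&2+1
\end{array}$$
In the first four lines, the reduced loads are at least $n^2+n-1\ge g$. In the last two, blocks of size $2$ have reduced loads $7$. Blocks of size $1$ have load $7$, and their neighbours have size $2$. Also $h\le7$, since for $g=8$ the assumption $e<0$ forces $B\ne\OO_C$.
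\end{proof}

The only case not yet covered, when $A$ is not a power of $B$, is the following.

\begin{TEO}\label{eight}
Let $C$ be general of genus $8$, let $B=\OO_C$, and let $A$ have order $\ell$. Then $\gamma^1_{A,B}$ is an isomorphism for $\ell\ge3$. For $\ell=2$, its kernel and cokernel have dimension one.
\end{TEO}

\begin{proof}
Proposition \ref{bound} and formula \eqref{small} are also valid for $n=1$. With all blocks of size $1$, they give $\dim W_1\le7\cdot5$. So $\gamma^0_{A,B}$ is surjective, and $\gamma^1_{A,B}$ is a map between spaces of dimension $35$. We compute its kernel $W_2$.

\emph{Upper bound.} Degenerate $C$ to $Z\cup E$, where $Z$ has genus $2$, $E$ has genus $1$, and $p_\nu\in Z$ is glued to $q_\nu\in E$ for $1\le\nu\le6$. All characters of order $\ell$ lie in one orbit. We may therefore take three of the exponents $\theta_\nu$ at the $q_\nu$ equal to $1/\ell$, and the other three equal to $1-1/\ell$. Then $\dim W_2\le\dim N_Z+\dim N_E$.

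Degenerate $Z$ into two blocks $Y,Y'$ of size $2$. They meet each other in three points and each meets $E$ in three points, with exponents as in Lemma \ref{top}(2). Let $F_0+F_1w\in N_Y$. By (i), $F_0$ and $F_1$ vanish on $Y$, so they are linear forms on the plane quartic $Y'\cup E$. By (ii), $F_0+x_\nu F_1$ vanishes at the $\nu$-th of six general points, three on the line $Y'$ and three on the cubic $E$. Divide these points into two non collinear triples. Specializing $x_\nu$ to $0$ on one triple and to $\infty$ on the other shows that $N_Y=0$. Likewise $N_{Y'}=0$, so $N_Z=0$.

Now $H_\alpha(E)=H^0(L)$, where $L$ has degree $3$ and
$$L^\ell\cong\OO_E\Big(\sum_\nu\ell(1-\theta_\nu)q_\nu\Big).$$
As the $q_\nu$ are general, no three of them form a divisor in $|L|$. An element of $N_E$ that vanishes on $E\times E$ lies in $H^0(\omega_Z)\otimes H^0(L)$ and vanishes at the six points $(p_\nu,q_\nu)$. Specializing $p_1=p_2=p_3$ and $p_4=p_5=p_6$ shows that it is zero. Thus $N_E$ injects into its restriction to $E\times E$.

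The map from $H^0(L)\otimes\OO_E$ to the first jets of $L$ is surjective, with kernel $L^{-2}$. By (i), it follows that $N_E$ embeds in $H^0(L^{-2}(\sum q_\nu))$. This line bundle has degree zero, and its $\ell$-th power is $\OO_E(\sum\pm(\ell-2)q_\nu)$. Hence $\dim W_2\le1$, and $W_2=0$ for $\ell\ge3$.

\emph{Lower bound for $\ell=2$.} Let $N$ be the normal bundle of the canonical curve $C\subset\proj^7$. The kernel of the first jet map of $\omega_C$ is $N^*\otimes\omega_C$, so
$$W_2=H^0(N^*\otimes\omega_C^2\otimes A).$$
By Mukai \cite{muk}, $C$ is a transverse linear section of $G(2,6)\subset\proj^{14}$. Let $Q$ be the restriction of the rank $4$ quotient bundle. Then $\det Q=\omega_C$ and $N=\Lambda^2Q\otimes\omega_C$ (compare \cite{br}), so that $N^*\otimes\omega_C^2=\Lambda^2Q$. Tensor $Q$ with a square root of $A$ to obtain a bundle $Q'$. Since $A^2=\OO_C$,
$$W_2=H^0(\Lambda^2Q'),\qquad\det Q'=\omega_C .$$
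The wedge product is a non degenerate symmetric form on $\Lambda^2Q'$ with values in $\omega_C$. By Mumford \cite{mum}, the parity of $h^0$ is constant in connected families of bundles with such a form.

For a sufficiently ample divisor $D$ there is an extension
$$0\to\OO_C(-D)^{\oplus3}\to Q'\to\omega_C(3D)\to0.$$
Scaling its class deforms $\Lambda^2Q'$, with its form, to $\OO_C(-2D)^{\oplus3}\oplus\omega_C(2D)^{\oplus3}$. This bundle has $3(7+2\deg D)$ independent sections. So $\dim W_2$ is odd.
\end{proof}

\section{Two generators of the same group}

Part (2) of Theorem \ref{main} is symmetric in $A$ and $B$. It remains to treat the case $A=B^c$, where $B$ has order $\ell\ge2$ and $1\le c<\ell$ is prime to $\ell$.

Degenerate $C$ to $\proj^1$ with $g$ general pairs of points $a_i,b_i$ identified, so that $\beta$ has exponent $1/\ell$ at every $a_i$. The spaces $H_\beta$ and $H_\alpha$ consist of the forms
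$$f(z)\prod_i(z-a_i)^{\theta-1}(z-b_i)^{-\theta}dz,\qquad\deg f\le g-2,$$
with $\theta=1/\ell$ and $\theta=c/\ell$ respectively. An element of the limit of $W_n$ is thus a polynomial $(z-w)^nG(z,w)$, where $G$ has degree less than $g-1-n$ in each variable. By Lemma \ref{node}, $G$ has multiplicity at least $n-1$ at $(a_i,b_i)$ and $(b_i,a_i)$. If $c>1$, it has multiplicity at least $n$ at $(a_i,b_i)$.

We regard symmetric polynomials as functions on the plane with coordinates $z+w$ and $zw$. The pairs $a_i,b_i$ give $g$ general points $P_i$ of this plane.

\begin{TEO}\label{diag}
For the general curve, $\mu_A$ has maximal rank.
\end{TEO}

\begin{proof}
An alternating tensor in $\ker\mu_A$ vanishes to order $3$ along the diagonal. So we take $n=3$, and $G$ is symmetric. It is a plane polynomial of degree at most $g-5$, singular at the $P_i$.

General double points impose conditions of maximal rank on plane curves, except for two points in degree $2$ and five points in degree $4$ \cite{ah}. Neither case occurs here. For $g\le4$ we have $G=0$, and for $g\ge5$ we obtain
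$$\dim\ker\mu_A\le\Big(\tbinom{g-3}2-3g\Big)_+=\Big(\tbinom{g-1}2-5(g-1)\Big)_+ .\qedhere$$
\end{proof}

\begin{REM}\label{charp}
This proof works over any algebraically closed field of characteristic prime to $2\ell$. The moduli space of pairs $(C,A)$ is still irreducible \cite{dm}. The degeneration is given by the tame admissible cover $y^\ell=\prod(z-a_i)/(z-b_i)$. Lemma \ref{node} inverts only Vandermonde matrices of at most three consecutive exponents. Finally, the theorem of \cite{ah} holds in every characteristic.
\end{REM}

\begin{TEO}\label{same}
If $c>1$, then \eqref{goal} holds for the general curve.
\end{TEO}

\begin{proof}
Put $a=n+1$, so that $g=a^2+e$. Write $G=G_1+(z-w)G_2$ with $G_1,G_2$ symmetric. As plane polynomials, they have degrees less than $an+e$ and $an+e-1$ respectively. Both have multiplicity at least $n-1$ at $P_i$, and $G_1+(a_i-b_i)G_2$ has multiplicity at least $n$ there.

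Specialize the $P_i$ to general points of an irreducible plane curve $\Gamma$ of degree $a$. After an affine transformation of $\Gamma$, we may assume that the conic $D=(z-w)^2=0$ meets it transversally at a general point $o$ of $\Gamma$. We filter the solutions by the power of the equation of $\Gamma$ that divides both $G_1$ and $G_2$.

Let $0\le m\le n-1$, and suppose that the $(n-1-m)$-th power divides both. The restrictions of the two quotients to $\Gamma$ lie in spaces of dimensions
$$u_1=\sum_{i=1}^{a}(am+e+i)_+,\qquad u_2=\sum_{i=0}^{a-1}(am+e+i)_+ .$$
Both restrictions vanish to order $m$ at $P_i$. Their combination with coefficients $1$ and $a_i-b_i$ vanishes to order $m+1$.

Let the $P_i$ tend to $o$ with $a_i-b_i=t\zeta_i$, where the $\zeta_i$ are general. Use $D/t^2$ as coordinate on $\Gamma$, and rescale the second restriction by $t$. As $o$ is general, the two spaces tend to the polynomials of degrees less than $u_1$ and $u_2$. Dividing by the prescribed zeros leaves polynomials $k_1,k_2$ such that $k_1(\zeta^2)+\zeta k_2(\zeta^2)$ vanishes at all the $\zeta_i$. By (G), this step of the filtration has dimension at most
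\begin{equation}\label{step}
\big((u_1-gm)_++(u_2-gm)_+-g\big)_+ .
\end{equation}
The pairs divisible by the $n$-th power form a space of dimension $(e_+)^2$.

If $e\ge0$, then
$$u_1-gm=\tbinom{a+1}2+e(a-m),\qquad u_2-gm=\tbinom a2+e(a-m).$$
So \eqref{step} equals $e(2a-2m-1)$. The total is $en(n+2)+e^2=(g-1)e$.

If $e<0$, then $(am+e+i)_+\le(am+i)g/a^2$, because $am+i\le a^2$. Hence
$$u_1-gm\le\tbinom{a+1}2\,g/a^2,\qquad u_2-gm\le\tbinom a2\,g/a^2,$$
and \eqref{step} is zero.
\end{proof}

Theorems \ref{surj}, \ref{inj}, \ref{eight}, \ref{diag} and \ref{same} prove Theorem \ref{main}, since the moduli spaces of triples have countably many components.

\section{The class}

Suppose that $A\ne B$ and $e=0$, and exclude the exceptional case in genus $8$. Over the corresponding component of the moduli stack of triples, taking $k$-jets along the diagonal defines a map of vector bundles of the same rank. By Theorem \ref{main} it is generically an isomorphism. Its degeneracy locus $\mathcal D$ is therefore an effective divisor.

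Twisting by torsion bundles does not change the rational Chern classes given by Grothendieck--Riemann--Roch. So the source has first Chern class $(g-1+n(n+2))\lambda$, where $\lambda$ is the Hodge class. The graded pieces of the target have classes $(6(j+1)(j+2)+1)\lambda$ for $0\le j<n$. We obtain
$$[\mathcal D]=\big(n(n+2)(2n+1)+n+1-g\big)\lambda .$$
For the first Gaussian map this gives $34\lambda$ in genus $9$, for two distinct non trivial bundles. It gives $35\lambda$ in genus $8$, for $B=\OO_C$ and $A$ of order at least three.

\end{document}
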